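# Inverse-volume effects in loop quantum cosmology: sign, size and observability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inflationary spectra of loop quantum cosmology with an inverse-volume correction $\delta\propto a^{-\sigma}$ are obtained in closed form, with a remainder estimate that is uniform over slow-roll potentials. For $0<\sigma<7/4$ the scalar power is suppressed at large scales, contrary to the enhancement used in comparisons with data. The amplification by an inverse slow-roll parameter found in higher-order calculations cancels. For exponential potentials the result holds to all orders in slow roll. In a finite volume, $\sigma=3/2$ separates corrections that an ideal survey could detect from those hidden by cosmic variance.

## 1 Introduction

Inflation gives canonical quantum gravity one of its few points of contact with data. Calcagni [1] compared two quantizations in this setting. The Wheeler–DeWitt (WDW) correction to the spectrum is governed by $(\ell_{\rm Pl}H)^2\lesssim10^{-8}$ and lies far below cosmic variance. In loop quantum cosmology (LQC), the inverse-volume correction $\delta\propto a^{-\sigma}$ is set by the discreteness scale and can be much larger. Building on [2–4], he concluded that it enhances the power at large scales and might be visible for $\sigma\lesssim1$.

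That prediction came from matching asymptotic solutions at horizon crossing. Zhu et al. [5–7] criticized the matching and replaced it with a third-order uniform asymptotic approximation. They found a much larger scalar effect, of order $\delta/\epsilon_V$, where $\epsilon_V$ is the first potential slow-roll parameter. To our knowledge theirs is the most accurate treatment available. Both sets of formulas have recently been confronted with ACT data [8, 9], and in [9] the correction lowers the scalar index enough to improve the fit of fractional monomial potentials.

Here we solve the same equations with control of the error and reach a different answer. Let $\bar{\mathcal P}$ be the classical spectrum for the same potential, and let $\delta_k$ be the value of $\delta$ at horizon crossing. We shall prove that

$$
\ln\frac{\mathcal P_{\rm s,t}}{\bar{\mathcal P}_{\rm s,t}}\simeq\gamma_{\rm s,t}\,\delta_k , \tag{1}
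$$

where

$$
\gamma_{\rm s}=-\frac{(3+\sigma)(7-4\sigma)}{4(3-\sigma)}F(\sigma),\qquad
\gamma_{\rm t}=-F(\sigma),\qquad
F(\sigma):=\frac{\Gamma(\frac32)\,\Gamma(1+\frac\sigma2)}{\Gamma(\frac{3-\sigma}2)} . \tag{2}
$$

The precise statement is Eq. (27). These coefficients contain no inverse slow-roll parameter, and $\gamma_{\rm s}$ is negative throughout the range $\sigma\lesssim1$ regarded as observable. The proof does not need $\delta\ll\epsilon_V$, so it also covers very flat potentials.

Section 2.1 contains the derivation. Section 2.2 checks it and explains the disagreement with earlier work, and section 2.3 draws the consequences for experimental bounds. Exponential potentials are treated in section 2.4 and cosmic variance in section 3. We set $8\pi G=\hbar=1$.

We take the effective equations of [2] as the definition of the model and leave out holonomy corrections. We assume $\sigma>0$ and $\sigma\neq3$. At $\sigma=3$, anomaly cancellation forces the gravitational correction $\delta$ to vanish.

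## 2 Loop quantum cosmology and observations

### 2.1 The model with a slow-roll potential

#### 2.1.1 Homogeneous background

In cosmic time, Eqs. (3.1) and (3.2) of [2] read

$$
3H^2=\alpha\left(\frac{\dot\phi^2}{2\nu}+V\right),\qquad
\frac{d}{dt}\frac{a^3\dot\phi}{\nu}=-a^3V_{,\phi}. \tag{3}
$$

(The friction term is printed differently in [1]. The form above is the one used in [2, 5, 7, 9].) We normalize $\delta>0$ to be the quantity called $\delta_{\rm LQC}$ in [1], so that

$$
\alpha=1+\delta,\qquad \nu=1+\nu_1\delta,\qquad
\nu_1=\frac{3(\sigma-6)}{(\sigma+6)(\sigma-3)} . \tag{4}
$$

The value of $\nu_1$ is fixed by closure of the constraint algebra. Here and in Eq. (10), any smooth function of $\delta$ of order $\delta^2$ may be added to each correction factor.

Let $N=\ln a$, with a subscript $N$ denoting a derivative, and define $v:=\sqrt\alpha\,\dot\phi/(\nu H)$. Equations (3) give $(3-\nu v^2/2)H^2=\alpha V$ and

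$$
\begin{gathered}
\phi_N=\frac{\nu v}{\sqrt\alpha},\qquad
-\frac{H_N}{H}=\Big(\nu-\frac{\nu_N}6\Big)\frac{v^2}2-\frac{\alpha_N}{2\alpha},\\
v_N=-\Big[3-\Big(\nu-\frac{\nu_N}6\Big)\frac{v^2}2\Big]v-\Big(3-\frac{\nu v^2}2\Big)\frac{V_{,\phi}}{\sqrt\alpha\,V}.
\end{gathered} \tag{5}
$$

Bars denote a classical solution ($\alpha=\nu=1$) with the same potential and $\bar v>0$. Its slow-roll parameters are $\bar\epsilon=\bar v^2/2$ and $\bar\eta=\bar v_N/\bar v$.

Since $\delta$ grows towards the past, the model applies only after some time $N_{\rm i}$. Fix an integer $n>p:=\max(\sigma,3)$. Our first assumption is the following.

**(A)** For $N\ge N_{\rm i}-1$, the functions $\bar\epsilon$, $\bar\eta$ and their first $n+2$ derivatives are bounded in modulus by $\epsilon_{\rm m}$. The number $\lambda:=\epsilon_{\rm m}+\delta_{\rm i}$ is sufficiently small, where $\delta_{\rm i}=\delta(N_{\rm i})$.

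This includes the usual idealization that slow roll continues after the modes have frozen.

Write the corrected solution as $\phi(N)=\bar\phi(\tilde N)$ and $v=w\,\bar v(\tilde N)$. The classical equation gives $V_{,\phi}/V=-\bar v[1+\bar\eta/(3-\bar\epsilon)]$. Hence Eq. (5) becomes, without approximation, $\tilde N_N=\nu w/\sqrt\alpha$ and

$$
w_N=-3(w-\alpha^{-1/2})+\bar\epsilon w^2\Big[\nu(w-\alpha^{-1/2})-\frac{\nu_Nw}{6}\Big]+\frac{3\bar\eta\,(1-\nu w^2)}{(3-\bar\epsilon)\sqrt\alpha}, \tag{6}
$$

with $\bar\epsilon$ and $\bar\eta$ evaluated at $\tilde N$. No inverse slow-roll parameter appears. Our second assumption selects the slowly rolling solutions.

**(B)** For some fixed $K\ge2/|3-\sigma|$, one has $|w-1|\le K\delta$ for all $N\ge N_{\rm i}$.

Such solutions exist. Inside this strip, $f=(w-1)/\delta$ obeys $f_N=(\sigma-3)f-\frac32+O(\lambda)$. For $\sigma<3$ the flow points inwards at $f=\pm K$, so every solution starting in the strip stays there. For $\sigma>3$ it points outwards. The initial values that leave through the two edges then form disjoint, non-empty, relatively open subsets of $[-K,K]$, so at least one initial value never leaves.

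From now on, constants may depend on $\sigma$, $n$, $K$ and the $O(\delta^2)$ completions. They do not depend on $V$, on the wavenumber or on $N_{\rm i}$.

Equation (6) has the form $(w-1)_N=-3(w-1)-\frac32\delta+O(\lambda\delta)$. Differentiating it repeatedly shows that this remainder estimate, and $w-1=O(\delta)$, also hold for the first $n+1$ derivatives. All background estimates below are meant in this sense.

Define $N_k$ by $k=a\bar H$ and put $\delta_k=\delta(N_k)$. Integrating from $N_{\rm i}$ if $\sigma<3$, or from infinity if $\sigma>3$, we get

$$
w=1-\frac{3\delta}{2(3-\sigma)}+b_3\delta_ke^{-3(N-N_k)}+O(\lambda\delta). \tag{7}
$$

The transient is absent for $\sigma>3$. For $\sigma<3$ it is $O(\delta_{\rm i})$ at $N_{\rm i}$ and decays faster than $\delta$, so $b_3=O(1)$ whenever $N_k\ge N_{\rm i}$.

Since $(\tilde N-N)_N=O(\delta)$, we can translate the classical solution in $N$ so that $\tilde N-N\to0$ at late times. This fixes the classical universe used for comparison, and gives $\tilde N-N=O(\delta)$. The logarithmic derivatives of $\bar H$ and $\bar v$ are $O(\lambda)$, and $H^2=\alpha\bar H^2(\tilde N)(3-\bar\epsilon)/(3-\nu\bar\epsilon w^2)$. Therefore, at equal $N$,

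$$
H=\bar H\left[1+\tfrac12\delta+O(\lambda\delta)\right],\qquad v=\bar v\,[w+O(\lambda\delta)]. \tag{8}
$$

#### 2.1.2 Perturbations

In conformal time $\tau$, both sectors obey [1, 2]

$$
u''+\left(c^2k^2-\frac{z''}z\right)u=0,\qquad c^2=1+\chi\delta, \tag{9}
$$

with

$$
\begin{aligned}
&\text{scalar:}&& z=av,&&\chi=\frac{\sigma\nu_1}{3}\Big(\frac\sigma6+1\Big)+\frac{15-\sigma}{6}=2+\frac{3}{2(3-\sigma)},\\
&\text{tensor:}&& z=a(1-\tfrac12\delta),&&\chi=2 .
\end{aligned} \tag{10}
$$

As in the generalized slow-roll method [10, 11], we use the sound horizon as time:

$$
y:=\int_N^\infty\frac{c\,dN}{aH},\quad x:=ky,\quad q:=z\sqrt c,\quad\psi:=\ln(qy),\quad g:=D\psi, \tag{11}
$$

where $D=x\,d/dx$. Put $R=u/z$ and $Z=R_x/R$. The Wronskian normalization of $u$ reads $2kq^2|R|^2\,{\rm Im}Z=1$. The mode equation and the spectrum $\mathcal P=k^3|R(0)|^2/(2\pi^2)$ become

$$
R_{xx}+\frac{2(g-1)}{x}R_x+R=0,\qquad
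\mathcal P=\lim_{x\to0}\frac{x^2e^{-2\psi}}{4\pi^2\,{\rm Im}Z}. \tag{12}
$$

The tensor spectrum carries an extra constant factor, which drops out of Eq. (1).

To specify the state, introduce $\rho=(i-Z)/(i+Z)$, which satisfies

$$
\rho_x=-2i\rho+\frac{g-1}{x}(1-\rho^2). \tag{13}
$$

Its adiabatic solution of order $n$ is $\rho_n=\sum_{j=1}^nr_jx^{-j}$, where

$$
2ir_1=g-1,\qquad 2ir_{j+1}=(j-D)r_j-(g-1)\sum_{l=1}^{j-1}r_lr_{j-l}. \tag{14}
$$

**(C)** Each mode starts in the adiabatic vacuum $\rho=\rho_n$ at $x_{\rm i}=ky(N_{\rm i})$, and $x_{\rm i}$ exceeds a sufficiently large constant $x_0$. The classical spectrum is defined by the same prescription at the same $x_{\rm i}$.

Classically, this gives the Bunch–Davies state as $x_{\rm i}\to\infty$.

The spectrum is now a functional of $\psi$ alone, and we need its response to a change $h$ that grows like a power of $x$. Fix constants $|g_0|\le1/8$ and $0<m<n$. Put $\mu=\frac32-g_0$ and

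$$
\|h\|:=\max_{0\le j\le n+1}\ \sup_{0<x\le x_{\rm i}}\frac{|D^jh|}{1+x^m}.
$$

Suppose that, on $(0,x_{\rm i}]$,

$$
D^j(D\bar\psi-g_0)=O(\lambda),\qquad D^{j+1}h=O(\lambda),\qquad 0\le j\le n. \tag{15}
$$

We claim that

$$
\ln\mathcal P[\bar\psi+h]-\ln\mathcal P[\bar\psi]=L[h]+O(\lambda\|h\|), \tag{16}
$$

where $L$ is linear, $L[h]=O(\|h\|)$, and, for $0<\beta\le m$,

$$
L[x^\beta]=-2W_\mu(\beta)+O(x_{\rm i}^{\beta-n}),\qquad
W_\mu(\beta):=\frac{\sqrt\pi\,\Gamma(1+\frac\beta2)\,\Gamma(\mu+\frac\beta2)}{\Gamma(\frac{1+\beta}2)\,\Gamma(\mu-\frac\beta2)}. \tag{17}
$$

The function $W_{3/2}$ is the Mellin transform of Stewart's de Sitter kernel [10]. The essential point here is the remainder, which is proportional to $h$ and uniform in $x_{\rm i}$.

To prove the claim, set $\psi=\bar\psi+th$ with $0\le t\le1$. Until the end of this subsection a dot means $\partial_t$. A subscript 0 on a function refers to the background $g\equiv g_0$.

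*Inside the horizon.* By Eqs. (13) and (14), the difference $E=\rho-\rho_n$ satisfies

$$
E(x)=-\int_x^{x_{\rm i}}e^{2i(x'-x)}\Phi(x')\,dx',\qquad
\Phi=\frac{Q}{x^{n+1}}-\frac{g-1}{x}\,(2\rho_nE+E^2), \tag{18}
$$

where $Q$ is a polynomial in $1/x$ and $g,Dg,\dots,D^ng$. Thus $|\Phi|\le C(x^{-n-1}+x^{-2}|E|+x^{-1}|E|^2)$.

If $|E|\le Mx^{-n}$ on an interval ending at $x_{\rm i}$, Eq. (18) bounds it there by $(C/n)(1+M/x_0+M^2/x_0^n)x^{-n}$. For $M=2C/n$ and large $x_0$ this is strictly smaller. By continuity, $E=O(x^{-n})$ on all of $[x_0,x_{\rm i}]$. We enlarge $x_0$ so that $|\rho|\le1/2$ there. Subtracting the equation for $E_0$ and using Gronwall's inequality, with the integrable kernel $x^{-2}$, gives $E-E_0=O(\lambda x^{-n})$.

Differentiation in $t$ yields

$$
\dot E_x=(-2i+A)\dot E+\sum_{j=0}^nB_jD^{j+1}h,\qquad\dot E(x_{\rm i})=0, \tag{19}
$$

with $A=-2(g-1)\rho/x=O(x^{-2})$ and $B_j=\partial\Phi/\partial(D^jg)=O(x^{-n-1})$. These coefficients differ from their values at $g_0$ by $O(\lambda x^{-2})$ and $O(\lambda x^{-n-1})$, respectively. The source is bounded by $C\|h\|x^{m-n-1}$, which is integrable.

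Gronwall's inequality therefore shows that $\dot\rho(x_0)=O(\|h\|)$, and that it differs by $O(\lambda\|h\|)$ from the value computed at $g_0$. We also have $\rho(x_0)=\rho_0(x_0)+O(\lambda)$.

*Through horizon crossing.* Rescale $R$ so that $R(x_0)=1$, and put $T=R_x/x$. For $x\le x_0$, Eq. (12) is equivalent to

$$
R(x)=1-\int_x^{x_0}x'T(x')\,dx',\qquad
T(x)=G(x,x_0)\frac{Z(x_0)}{x_0}+\int_x^{x_0}G(x,x')R(x')\frac{dx'}{x'}, \tag{20}
$$

where $G(x,x')=\exp[-\int_x^{x'}(1-2g)\,d\ln x'']$. For any complex function $g$ with $|g|\le1/4$ one has $|G|\le(x/x')^{1/2}$. Hence $|T(x)|\le|Z(x_0)|/x_0+2\sup_{[x,x_0]}|R|$, and the Volterra iteration converges uniformly down to $x=0$.

It follows that $R(0)$ is a bounded analytic function of $g$, in the supremum norm, and is affine in $Z(x_0)$. Cauchy's estimates bound its first two derivatives.

At $g_0$ we have $R(0)=R_1+Z(x_0)R_2$ with real $R_1,R_2$. They are not both zero, since the Hankel solution below does not vanish at the origin. Moreover $|\rho|\le1/2$ implies ${\rm Im}Z\ge1/3$ and $|Z|\le3$. So $|R(0)|$ stays away from zero for small $\lambda$. Now

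$$
\mathcal P=\frac{x_0^2e^{-2\psi(x_0)}|R(0)|^2}{4\pi^2\,{\rm Im}Z(x_0)} . \tag{21}
$$

Combining this with the previous step gives $\partial_t\ln\mathcal P=L[h]+O(\lambda\|h\|)$, where $L[h]=O(\|h\|)$ is the derivative at $g_0$. Integration over $t$ proves Eq. (16).

*The response to a power.* Take $h=x^\beta$. Sending $x_{\rm i}\to\infty$ changes $E_0$ by $O(x_{\rm i}^{-n})$. It therefore changes $A$ by $O(x_{\rm i}^{-n}/x)$ and $B_j$ by $O(x_{\rm i}^{-n}/x^2)$. By Eq. (19), these changes and the added range $x>x_{\rm i}$ alter $L[h]$ by $O(x_{\rm i}^{\beta-n})$. We may thus set $x_{\rm i}=\infty$.

Up to constants, $q=x^{1/2-\mu}$ and $R=i\sqrt{\pi/2}\,x^\mu H^{(1)}_\mu(x)$. With these choices $R(0)$ is real and $q^2|R|^2{\rm Im}Z=1$. The linearized equation for $Z$ is $(q^2R^2\dot Z)_x=-2h_xq^2RR_x$, so

$$
q^2R^2\dot Z=J(x):=-\pi\beta\int_x^{x+i\infty}x'^{\,\beta}H^{(1)}_\mu(x')H^{(1)}_{\mu-1}(x')\,dx' . \tag{22}
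$$

This contour selects the correct solution. With it, $\dot Z$ has a non-oscillating asymptotic series in powers of $x$, which must be the linearization of the adiabatic series. Hence $\dot E\to0$ at infinity. Any other solution differs by an undamped oscillation.

As $x\to0$ we have $h\to0$, $J=O(x^{2-2\mu})$ and $R^*/R=1+O(x^{2\mu})$. Equation (12) then gives $L[h]=-\lim{\rm Im}(JR^*/R)=-\lim{\rm Im}J$. For $\beta>2\mu-2$ we integrate along the imaginary axis and use formula 6.576.4 of [12]:

$$
\begin{aligned}
J(0)&=\frac{4\beta}{\pi}e^{i\pi(1+\beta/2-\mu)}\int_0^\infty s^\beta K_\mu(s)K_{\mu-1}(s)\,ds\\
&=\frac{2^\beta\beta}{\pi}e^{i\pi(1+\beta/2-\mu)}\,
\frac{\Gamma(\frac\beta2+\mu)\Gamma(\frac\beta2+1)\Gamma(\frac\beta2)\Gamma(\frac\beta2+1-\mu)}{\Gamma(1+\beta)} .
\end{aligned} \tag{23}
$$

The reflection and duplication formulas give ${\rm Im}J(0)=2W_\mu(\beta)$. Since ${\rm Im}(q^2RR_x)$ is bounded near $x=0$, the limit of ${\rm Im}J$ is analytic in $\beta$ for all $\beta>0$. The identity extends to that range, which proves Eq. (17).

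Note that $W_\mu(2\mu)=0$. This reflects Wands' duality [13]: adding the decaying solution to $q$ leaves $q_{xx}/q$ unchanged.

#### 2.1.3 Observables

It remains to find $h$. Assumption (A) gives

$$
a\bar H\bar y=\int_0^\infty\exp\Big(-s+\int_N^{N+s}\bar\epsilon\,dN'\Big)ds=1+O(\lambda).
$$

Consequently $\bar\psi$ satisfies Eq. (15) with $g_0=0$. By Eq. (8), the integrand for $y$ has the extra factor $1+\frac12(\chi-1)\delta+O(\lambda\delta)$, evaluated at $N+s$. Hence

$$
\frac y{\bar y}=1+\frac{\chi-1}{2(1+\sigma)}\,\delta+O(\lambda\delta). \tag{24}
$$

Let $z_1$ be the coefficient of $\delta$ in $z/\bar z$. It equals $-3/[2(3-\sigma)]$ for scalars and $-1/2$ for tensors. At equal $N$,

$$
\psi-\bar\psi=b\,\delta+b_3\delta_ke^{-3(N-N_k)}+O(\lambda\delta),\qquad
b=z_1+\frac\chi4+\frac{\chi-1}{2(1+\sigma)}, \tag{25}
$$

with $b_3=0$ for tensors. Inserting Eq. (10),

$$
b_{\rm s}=\frac{(3+\sigma)(7-4\sigma)}{8(1+\sigma)(3-\sigma)},\qquad b_{\rm t}=\frac1{2(1+\sigma)} .
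$$

Equation (25) also holds at equal $x$, because $\ln(y/\bar y)=O(\delta)$ and $D\bar\psi=O(\lambda)$. In particular, $h=\psi-\bar\psi$ and its derivatives are $O(\delta_{\rm i})$, as Eq. (15) requires.

Next, $d\ln x/dN=-1+O(\lambda)$ and $x(N_k)=1+O(\lambda)$. Choose $p<m<n$. For $\beta=\sigma$ or $3$ and small $\lambda$,

$$
|e^{-\beta(N-N_k)}-x^\beta|\le C\lambda(1+|\ln x|)\,x^\beta e^{C\lambda|\ln x|}\le C'\lambda(1+x^m).
$$

The same bound holds for the derivatives. Therefore

$$
h=\delta_k(b\,x^\sigma+b_3x^3)+h_1,\qquad\|h_1\|=O(\lambda\delta_k). \tag{26}
$$

We now apply Eqs. (16) and (17). The transient drops out because $W_{3/2}(3)=0$, while $W_{3/2}(\sigma)=(1+\sigma)F(\sigma)$. This proves the main result: *under assumptions (A)–(C),*

$$
\boxed{\ \ln\frac{\mathcal P_{\rm s,t}(k)}{\bar{\mathcal P}_{\rm s,t}(k)}=\Big[\gamma_{\rm s,t}+O(\epsilon_{\rm m}+\delta_{\rm i})+O(x_{\rm i}^{\,p-n})\Big]\delta_k\ } \tag{27}
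$$

*with the coefficients (2), uniformly in the potential and in $k$.* The classical spectrum has not been expanded, so it can be inserted at any desired accuracy.

The scalar spectrum is suppressed at large scales for $0<\sigma<7/4$ and enhanced for $7/4<\sigma<5$. The tensor spectrum is suppressed for $0<\sigma<3$.

Since $\delta_k\propto k^{-\sigma+O(\lambda)}$, the leading term shifts the scalar index and its running by

$$
\Delta n_{\rm s}\simeq-\sigma\gamma_{\rm s}\delta_k,\qquad\Delta\alpha_{\rm s}\simeq\sigma^2\gamma_{\rm s}\delta_k . \tag{28}
$$

The tensor-to-scalar ratio $r$ changes only by a relative amount $O(\delta_k)$, so the classical consistency relation becomes

$$
n_{\rm t}+\frac r8\simeq\sigma F(\sigma)\,\delta_k . \tag{29}
$$

Equation (27) controls the errors in these shifts when the indices are measured as differences across a fixed interval of $\ln k$.

### 2.2 Comparison with earlier calculations

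The case $\sigma=2$ provides an independent check. Take $\epsilon_{\rm m}\to0$ and omit the transient, so that $a\bar H|\tau|=1-\delta/6$. With $X=k|\tau|$, Eq. (9) becomes, to first order,

$$
u_{XX}+\Big(1+\mathsf B+\mathsf AX^2-\frac2{X^2}\Big)u=0,\qquad
\mathsf A=\chi\delta_k,\quad\mathsf B=\Big(2z_1-\frac13\Big)\delta_k .
$$

Grain, Barrau and Gorecki solved an equation of this form exactly. Their Eq. (73) in [14] reads

$$
\mathcal P\propto\frac{\mathsf A^{-3/4}e^{-\pi Y}}{|\Gamma(\frac54+iY)|^{2}},\qquad Y=\frac{1+\mathsf B}{4\sqrt{\mathsf A}} .
$$

Stirling's series gives $|\Gamma(\frac54+iY)|^2=2\pi Y^{3/2}e^{-\pi Y}[1+5/(64Y^2)+\dots]$, so $\ln\mathcal P$ shifts by $-\frac32\mathsf B-\frac54\mathsf A$. This yields $\gamma_{\rm s}=5-\frac{35}8=\frac58$ and $\gamma_{\rm t}=2-\frac52=-\frac12$, in agreement with Eq. (2).

The spectrum used in [1, 3, 4] corresponds to

$$
\gamma_{\rm s}^{\rm old}=\frac{3(13\sigma-3)+\nu_1\sigma(6+11\sigma)}{18(\sigma+1)} .
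$$

Table 1 compares it with Eq. (2). The correction changes by a factor of order one while a mode crosses the horizon, so matching at one instant does not determine even the sign. The inaccuracy of that matching was pointed out in [5, 7].

| $\sigma$ | $1/2$ | $1$ | $3/2$ | $2$ |
|---|---|---|---|---|
| $\gamma_{\rm s}$ | $-7\sqrt\pi/8\approx-1.55$ | $-3\pi/8\approx-1.18$ | $-9\sqrt\pi/32\approx-0.50$ | $+5/8$ |
| $\gamma_{\rm s}^{\rm old}$ | $+0.61$ | $+1.34$ | $+2.00$ | $+2.83$ |
| $\gamma_{\rm t}$ | $-\sqrt\pi/2$ | $-\pi/4$ | $-3\sqrt\pi/8$ | $-1/2$ |

*Table 1. Coefficients of the inverse-volume correction at fixed potential.*

The $1/\epsilon_V$ term of [5–7] has a different origin. Those works express $z$ through the corrected parameter $\epsilon=-H_N/H$. By Eq. (5), $\epsilon=\bar\epsilon+\sigma\delta/2+O(\bar\epsilon\delta)+O(\delta^2)$. To first order in $\delta$,

$$
\ln v=\frac12\ln(2\epsilon)-\frac{\sigma\delta}{4\bar\epsilon}+O(\delta). \tag{30}
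$$

By Eq. (17), the second term contributes $\frac12\sigma W_{3/2}(\sigma)\,\delta_k/\bar\epsilon$ to $\ln\mathcal P_{\rm s}$. For $\sigma=1,2,4$ the coefficient is $\pi/4$, $3/2$ and $-5$. The corresponding values of $(3/2)^\sigma\mathcal Q^{\star(s)}_{-1}/\alpha_0$ in Table 1 of [5] are $\pi/4$, $3/2$ and $-5.02$. We thus recover their explicit term.

However, the first term of Eq. (30) contains $+\sigma\delta/(4\bar\epsilon)$, whose contribution is exactly opposite. Each derivative of this piece produces a factor $-\sigma$ instead of a slow-roll parameter. Truncating the Hubble-flow hierarchy therefore replaces $W_{3/2}(\sigma)$ by a polynomial in one of the two terms, and the cancellation is lost. The residue can be seen in Eq. (13) of [9], where the coefficient of $\delta/\epsilon_V$ is a Gamma-function term plus a polynomial. Equation (27) excludes any such term.

### 2.3 Experimental bounds

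For $\sigma=1$, Eq. (13) of [9] with the coefficients of [5] gives $\Delta n_{\rm s}\approx-0.098\,\delta_k/\epsilon_V$. Equation (28) gives $+1.18\,\delta_k$. For $V\propto\phi^{1/3}$ at 50 e-folds, where $\epsilon_V\approx1/600$, and $\delta_k=10^{-4}$, these shifts are about $-6\times10^{-3}$ and $+1.2\times10^{-4}$. The improvement of the fit found in [9] at these parameter values therefore disappears.

More generally, limits obtained for $\sigma<7/4$ with an enhanced spectrum, such as those in [1, 3–5], constrain a signal of the wrong sign. They cannot simply be rescaled. A new likelihood analysis should use $\mathcal P=\bar{\mathcal P}(1+\gamma\delta_k)$ in the range where $\delta_k\ll1$. We do not perform one here.

Any bound from the scalar spectrum also depends on a prior for the potential. To see this, take a classical background with $v=\bar v(1+b_{\rm s}\delta)$. Its potential is defined by $\phi_N=v$, $H_N/H=-v^2/2$, $H/\bar H\to1$ and $V=(3-v^2/2)H^2$. Then $H=\bar H[1+O(\lambda\delta)]$, so $h=b_{\rm s}\delta+O(\lambda\delta)$ for scalars and $h=O(\lambda\delta)$ for tensors.

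By Eq. (16), this classical model reproduces the LQC scalar spectrum to the accuracy of Eq. (27), but has no tensor correction at that order. Equation (29) separates the two models. For $0<\sigma<3$ it predicts a tensor tilt above $-r/8$, and a blue tilt once $\sigma F\delta_k>r/8$.

### 2.4 The model with an exponential potential

For $V\propto e^{-\sqrt{2\bar\epsilon}\,\phi}$ the slow-roll remainder can be removed. Here $\bar\eta=0$ and $\bar\epsilon$ is a constant, on which the estimates may now depend. We take $\bar\epsilon\le1/9$ and $\sigma\ne3-\bar\epsilon$.

The argument of section 2.1.1 applies with $K$ large enough and with the decay rate 3 replaced by $3-\bar\epsilon$. Apart from transients and $O(\delta_{\rm i}\delta)$ terms, Eqs. (6) and (5) give $w=1+w_1\delta$ and $H=\bar H(1+H_1\delta)$, where

$$
w_1=\frac{\bar\epsilon\sigma\nu_1-3(3-\bar\epsilon)}{6(3-\bar\epsilon-\sigma)},\qquad
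H_1=\frac12+\frac{\bar\epsilon}\sigma\Big[2w_1+\nu_1\Big(1+\frac\sigma6\Big)\Big]. \tag{31}
$$

The classical $g$ is exactly $g_0=-\bar\epsilon/(1-\bar\epsilon)$, so Eq. (15) holds with $\lambda=\delta_{\rm i}$.

The coefficient of $\delta$ in $y/\bar y$ is $y_1=(1-\bar\epsilon)(\chi/2-H_1)/(1-\bar\epsilon+\sigma)$. At equal $x$, the coefficient of $\delta$ in $h$ is $z_1+\chi/4+(1-g_0)y_1$, with $z_1=w_1$ for scalars and $z_1=-1/2$ for tensors. To leading order $\delta=\delta_k[(1-\bar\epsilon)x]^{\beta}$, where $\beta=\sigma/(1-\bar\epsilon)$. The transients scale as $x^{2\mu}$ and again drop out. Hence

$$
\gamma=-2\Big[z_1+\frac\chi4+\frac{\chi/2-H_1}{1-\bar\epsilon+\sigma}\Big](1-\bar\epsilon)^{\beta}\,W_\mu(\beta),\qquad
\mu=\frac{3-\bar\epsilon}{2(1-\bar\epsilon)} . \tag{32}
$$

With this coefficient, Eq. (27) holds without the $O(\epsilon_{\rm m})$ term, provided $n>p=\max(\beta,2\mu)$. For $\sigma=1$ and $\bar\epsilon=0.009$, Eq. (32) gives $\gamma_{\rm s}\approx-1.19$, about one percent from $-3\pi/8$.

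## 3 Cosmic variance

In [1] the signal is compared with cosmic variance one multipole at a time. Equation (27) allows us to combine all modes and to cover any observable built from them.

We model the observable region as a periodic box with wavevectors $k_1\mathbf m$, $\mathbf m\in\mathbb Z^3\setminus\{0\}$, and discard longer modes. The linear scalar perturbation then consists of one independent real Gaussian variable per lattice vector. The quantum correction multiplies its variance by $e^{\Delta_{\mathbf m}}$, where $\Delta=\ln(\mathcal P_{\rm s}/\bar{\mathcal P}_{\rm s})$. We assume that the classical spectrum is known, which is the most favourable case for detection.

For $|\Delta_{\mathbf m}|\le1$, the relative entropy of the two distributions is

$$
\frac12\sum_{\mathbf m}(e^{\Delta_{\mathbf m}}-1-\Delta_{\mathbf m})\le\frac12\sum_{\mathbf m}\Delta_{\mathbf m}^2 .
$$

Let $d$ be their total variation distance. For any statistical test, the probability of detection exceeds the probability of a false alarm by at most $d$. Pinsker's inequality [15] states that $2d^2$ is at most the relative entropy, so $d\le\frac12(\sum\Delta_{\mathbf m}^2)^{1/2}$.

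By Eq. (27), $|\Delta|\le\hat\gamma\,\delta_k$, where $\hat\gamma$ is $|\gamma_{\rm s}|$ plus the bound on the remainder. Let $X_1=k_1/(a\bar H)_{\rm i}\gg1$. Since $\bar H$ decreases, $\delta_k\le\delta_{\rm i}(X_1|\mathbf m|)^{-\sigma}$. There are $24j^2+2$ lattice vectors with maximum norm $j$. For $\sigma>3/2$ we obtain

$$
d\le\frac{\hat\gamma\,\delta_{\rm i}}{2X_1^{\sigma}}\sqrt{24\,\zeta(2\sigma-2)+2\,\zeta(2\sigma)}, \tag{33}
$$

where $\zeta$ is Riemann's function. At $\sigma=2$ the right-hand side is about $2\delta_{\rm i}/X_1^2$. It is small precisely when the effective equations and the vacuum prescription apply, whatever the resolution of the survey.

For $\sigma<\frac32(1-\epsilon_{\rm m})$ the conclusion is reversed. Here $\gamma_{\rm s}\neq0$ and $\delta_k\ge\delta_{k_1}|\mathbf m|^{-\sigma/(1-\epsilon_{\rm m})}$. Once the remainder is below $|\gamma_{\rm s}|/2$, the sum $\sum\Delta_{\mathbf m}^2$ diverges. For products of centred Gaussians, Kakutani's theorem [16] says that this divergence makes the two measures mutually singular. An ideal survey then distinguishes them with error tending to zero as its resolution increases. Up to slow-roll corrections, the threshold is $\sigma=3/2$.

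The same count applies to the WDW correction, which scales as $k^{-3}$, and gives $d\le2.7\,|\Delta(k_1)|$. The most generous normalization in [1] is $7.9\times10^{-6}$ at $14.5\,k_1$, for which $d<0.07$. Within the box model, the WDW conclusion of [1] thus extends to every probe of the Gaussian scalar field.

## 4 Outlook

At fixed potential, inverse-volume corrections change the spectra by an amount of order $\delta$, with the coefficients (2). For the exponents at which the scalar effect can overcome cosmic variance, it removes power from large scales, raises the spectral index and adds negative running. Its sign therefore does not distinguish LQC from the WDW suppression discussed in [1]. Its scale dependence and size can, and the relation (29) tests it independently of the potential.

The constants in Eq. (27) have not been evaluated, and they are not uniform as $\sigma\to0$ or $\sigma\to3$. Excited initial states and modes leaving the horizon when $\delta\sim1$ are outside the result. The latter require a closed constraint algebra beyond first order. Within the present model, the next step is to refit the data with the corrected spectra.
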